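\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\newcommand{\du}{S \! \Join^b \! E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bx}{\mathbf x}

\begin{document}

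\title{Tangent cones of quotients of the Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal $I$ of a Noetherian local ring $(R,\fm)$ and a monic polynomial $f$ of degree $n\geq 2$ determine a quotient $R(I)_f$ of the Rees algebra of $I$. Idealizations, amalgamated duplications and the rings of numerical duplications are examples with $n=2$. We determine, for all $R$, $I$ and $f$, when the tangent cone of $R(I)_f$ is Cohen-Macaulay, Gorenstein or a complete intersection. If $I^{n-1}\neq0$, it is Gorenstein exactly when $R(I)_f$ is Gorenstein and $\gr_\fm(I^j)$ is level for $0\le j\leq (n-1)/2$. For $n=2$ we also characterize when $R(I)_f$ has the same Betti numbers as its tangent cone. For a numerical duplication $\du$ this property does not depend on $b$, but it does not follow from the same property for $S$ and $E$.
\end{abstract}

\maketitle

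\section*{Introduction}

Good properties of a Noetherian local ring $(R,\fm)$ are easily lost in its tangent cone $\gr_\fm(R)$. When a construction is known to produce Gorenstein local rings, it is therefore natural to ask exactly when it produces Gorenstein tangent cones.

The construction considered here is due to Barucci, D'Anna and Strazzanti \cite{BDS}. Given a proper ideal $I$ and a monic polynomial $f\in R[T]$ of degree $n$, let $R(I)_f$ be the image of the Rees algebra $R[IT]$ in $R[T]/(f)$. For $f=T^2$ this is the idealization $R\ltimes I$, and for $f=T^2-T$ it is the amalgamated duplication $R\Join I$. If $R=k[\![S]\!]$ is a numerical semigroup ring, $I$ is the monomial ideal of a semigroup ideal $E$, and $f=T^2-t^b$ with $b\in S$ odd, it is the ring of the numerical duplication $\du$ of \cite{DS}. For $n=2$ the Cohen-Macaulay and Gorenstein properties of $R(I)_f$ are studied in \cite{BDS,BDS2}.

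The tangent cone was investigated by D'Anna, Jafari and Strazzanti \cite{DJS}. For $f=T^2+vT+u$ with $u,v\in\fm$ they identify it with an idealization. By an analysis of Ap\'ery sets they prove that the tangent cone of $k[\![\du]\!]$ is Gorenstein if and only if $E$ is canonical, $S$ is $M$-pure and $\gr_\fm(k[\![S]\!])$ is Cohen-Macaulay \cite[Theorem 3.6]{DJS}. They also settle the Cohen-Macaulay and complete intersection properties for these monomial curves.

Our first aim is to obtain such characterizations for every Noetherian local ring, every ideal and every monic polynomial. One may always assume $I^{n-1}\ne0$. We prove that the tangent cone of $R(I)_f$ is Gorenstein if and only if
\[
R(I)_f \text{ is Gorenstein and } \gr_\fm(I^j) \text{ is level for } 0\le j\le (n-1)/2,
\]
and we express the first condition in terms of $I$. For $n=2$ the criterion says that $I$ is canonical and $\gr_\fm(R)$ is level. For $n=3$ it is no longer enough to look at $\gr_\fm(R)$, even for monomial curves. When $n=2$ and $u,v\in\fm$, the criterion can also be assembled from \cite[Proposition 1.2]{DJS}, Reiten's theorem on Gorenstein idealizations \cite{Re}, and the work of Ooishi \cite{Oo} and Puthenpurakal \cite{P} on the associated graded module of a canonical module. In general the tangent cone is not an idealization, and we compute its socle instead.

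Our second aim concerns Betti numbers. A local ring is of \emph{homogeneous type} if it has the same Betti numbers as its tangent cone \cite{HRV}. Jafari and Zarzuela \cite{JZ} showed that homogeneous numerical semigroups with Cohen-Macaulay tangent cone are of homogeneous type. In \cite[Theorem 4.4]{DJS} it is determined when $\du$ is homogeneous, and the answer involves $b$. This gives only a sufficient condition for homogeneous type. We give a necessary and sufficient one, for every quadratic $f$, and show that $b$ plays no role in it. It requires that $R$ and $I$ be of homogeneous type and that certain maps on Koszul homology keep their ranks in the tangent cone. We show that the last requirement cannot be omitted.

\medskip

The paper is organized as follows. Section 1 describes the tangent cone of $R(I)_f$. Section 2 treats its depth and its socle. Section 3 contains the Gorenstein criterion (Theorem \ref{Gorenstein}), its numerical form (Corollary \ref{numerical}) and the complete intersection criterion (Theorem \ref{CI}). In Section 4 we characterize homogeneous type (Theorem \ref{homtype} and Corollary \ref{duplication}) and give two counterexamples to stronger statements.

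\section{Preliminaries and tangent cone of $R(I)_f$}

Throughout, $(R,\fm,k)$ is a Noetherian local ring of dimension $d$, modules are finitely generated, $I\subseteq\fm$ is a nonzero ideal, and
\[
f=T^n+c_{n-1}T^{n-1}+\dots+c_0\in R[T],\qquad n\ge2.
\]
The image of $f$ in $k[T]$ is denoted by $\bar f$. By \cite[Lemmas 1.1 and 1.2]{BDS},
\[
D:=R(I)_f=R\oplus IT\oplus\dots\oplus I^{n-1}T^{n-1}\subseteq R[T]/(f).
\]
If $I^{n-1}=0$, then $D=R[IT]$, and $D$ is unchanged when $f$ is replaced by $T^{n'}$, where $n'\geq 2$ is minimal with $I^{n'}=0$. Hence there is no loss in the following convention: \emph{we always assume that $I^{n-1}\neq0$.}

We write $G=\gr_\fm(R)$ and $G(N)=\gr_\fm(N)$ for an $R$-module $N$, so that $G(N)$ is generated in degree $0$. Initial forms are marked by a star, and $\fm^i=R$ for $i\le0$.

For $j\le n-2$, multiplication by $e\in I$ gives a $G$-linear map $G(I^j)\to G(I^{j+1})$ of degree $0$, which depends only on the class of $e$ in $I/\fm I$. For $j\le n-1$, the inclusions $\fm^qI^{n-1}\subseteq\fm^{q+n-1-j}I^j$ give a $G$-linear map $\iota_j\colon G(I^{n-1})\to G(I^j)(n-1-j)$. The next result extends \cite[Proposition 1.2]{DJS}.

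\begin{proposition}\label{structure}
The ring $D$ is local of dimension $d$, with maximal ideal $\fn=\fm\oplus\bigoplus_{j=1}^{n-1}I^jT^j$, and $\fn^q=\bigoplus_{j=0}^{n-1}\fm^{q-j}I^jT^j$ for all $q$. Thus, as a graded $G$-module,
\[
B:=\gr_\fn(D)=\bigoplus_{j=0}^{n-1}G(I^j)(-j).
\]
An element $e\in I/\fm I\subseteq B_1$ acts on $G(I^j)$, for $j\le n-2$, by the map $G(I^j)\to G(I^{j+1})$ above. On $z\in G(I^{n-1})$ it acts by
\begin{equation}\label{top}
e\cdot z=-\sum_{j=0}^{n-1}\bar c_j\,\iota_j(\bar ez),
\end{equation}
where $\bar e$ is the image of $e$ in $G_1=\fm/\fm^2$. In particular, the algebra $B$ depends on $f$ only through $\bar f$.
\end{proposition}

\begin{proof}
The ideal $\fn$ is the image of the ideal $(\fm,IT)$ of $R[IT]$, whose $q$-th power is $\bigoplus_{l\ge0}\fm^{q-l}I^lT^l$. For $l\ge n$ the class of $T^l$ is an $R$-linear combination of the $T^j$ with $j<n$, and $\fm^{q-l}I^l\subseteq\fm^{q-j}I^j$ for such $j$. This proves the formula for $\fn^q$. Since $D$ is a finite extension of $R$, $D/\fn=k$ and $\fn^n\subseteq\fm D$, the ring $D$ is local of dimension $d$.

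The action of $e$ is clear for $j\le n-2$, and \eqref{top} follows from $(eT)(zT^{n-1})=-\sum_jc_jezT^j$. These rules determine $B$, because $I/\fm I$ generates $B$ as a $G$-algebra.
\end{proof}

\begin{remark}\label{reduction}
For any field extension $k\subseteq k'$ there is a flat local extension $R\to R'$ of Noetherian rings with maximal ideal $\fm R'$ and residue field $k'$. It replaces $D$ by $R'(IR')_f$, and $B$ and $G(N)$ by their tensor products with $k'$. The properties and numerical invariants considered below are unaffected. So in proofs we may assume that $k$ is algebraically closed.

Moreover, the substitution $T\mapsto T+c$, with $c\in R$, preserves $R[IT]$, so $R(I)_{f(T)}\cong R(I)_{f(T+c)}$. We can therefore arrange that $\bar f(0)=0$. When a question depends only on $\bar f$, we can then assume that $f(0)=0$.
\end{remark}

We now fix the notation for monomial curves. Let $S$ be a numerical semigroup with multiplicity $m$, let $M=S\setminus\{0\}$, and let $E\subseteq M$ be an ideal of $S$. We write $jE$ for the sum of $j$ copies of $E$, with $0E=S$, and $n\cdot X=\{nx\mid x\in X\}$. For $b\in M$ coprime to $n$, set
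\[
U_n(E,b)=\bigcup_{j=0}^{n-1}\bigl(n\cdot(jE)+jb\bigr).
\]
Take $R=k[\![S]\!]\subseteq k[\![t]\!]$ and $I=(t^e\mid e\in E)$. The map $t\mapsto\tau^n$, $T\mapsto\tau^b$ sends the summands $I^jT^j$ of $R(I)_{T^n-t^b}$ to series supported in distinct classes modulo $n$. It follows that $U_n(E,b)$ is a numerical semigroup and
\[
k[\![U_n(E,b)]\!]\cong R(I)_{T^n-t^b}.
\]
Note that $U_2(E,b)=\du$, and that $\bar f=T^n$ for every $b$.

\section{Cohen-Macaulay property}

The depth of $B$ can be read off from its $G$-module structure.

\begin{proposition}\label{CM}
We have $\depth B=\min\{\depth G(I^j)\mid 0\le j\le n-1\}$. In particular, $B$ is Cohen-Macaulay if and only if $G,G(I),\dots,G(I^{n-1})$ are maximal Cohen-Macaulay $G$-modules. Likewise, $D$ is Cohen-Macaulay if and only if $R,I,\dots,I^{n-1}$ are maximal Cohen-Macaulay $R$-modules.
\end{proposition}

\begin{proof}
Since $B$ is finite over $G$, its depth as a ring equals its depth as a $G$-module, and we apply Proposition \ref{structure}. The same argument works for $D$ over $R$.
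\end{proof}

Assume that $k$ is infinite. Choose $\bx=x_1,\dots,x_d$ in $\fm$ whose initial forms $\theta=\theta_1,\dots,\theta_d$ are a linear system of parameters of $G$. Then $\bx$ is a system of parameters of $R$. For $q\geq1$ write $\bx^{[q]}=x_1^q,\dots,x_d^q$, and similarly $\theta^{[q]}$. If $G(N)$ is maximal Cohen-Macaulay, then so is $N$, and the Valabrega--Valla theorem (see \cite[Chapter 1]{RV}) gives
\begin{equation}\label{VV}
G(N/\bx^{[q]}N)=G(N)/\theta^{[q]}G(N).
\end{equation}

\begin{definition}
For $N\neq0$, the module $G(N)$ is \emph{level} if it is maximal Cohen-Macaulay and the socle of $G(N)/\theta G(N)$ lies in a single degree. This degree is denoted by $s(N)$.
\end{definition}

The socle in question is $\Ext^d_G(k,G(N))(-d)$. So the definition does not depend on $\theta$, and it makes sense over any residue field. For $N=R$ it is the usual notion of a level algebra.

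Set $L_j=I^j/\bx I^j$ and $N_j=G(I^j)/\theta G(I^j)$. For $j\le n-2$ let
\[
W_j=\{z\in\soc L_j\mid Iz=0\text{ in }L_{j+1}\},\qquad
Z_j=\{z\in\soc N_j\mid (I/\fm I)z=0\text{ in }N_{j+1}\},
\]
and let $W_{n-1}=\soc L_{n-1}$ and $Z_{n-1}=\soc N_{n-1}$. These two last spaces are nonzero, since $I^{n-1}\ne0$.

\begin{proposition}\label{socle}
We have
\[
\soc(D/\bx D)=\bigoplus_{j=0}^{n-1}W_jT^j\qquad\text{and}\qquad\soc(B/\theta B)=\bigoplus_{j=0}^{n-1}Z_j(-j).
\]
Hence, in the Cohen-Macaulay case, the type of $D$, the type of $B$ and the level property of $B$ are the same for all monic $f$ of degree $n$.
\end{proposition}

\begin{proof}
An element $z=(z_0,\dots,z_{n-1})$ of $B/\theta B=\bigoplus_jN_j(-j)$ is killed by $G_1$ if and only if $z_j\in\soc N_j$ for all $j$. Suppose this holds, and let $e\in I/\fm I$. Then $\bar ez_{n-1}=0$ in $N_{n-1}$. As the maps $\iota_j$ are $G$-linear, \eqref{top} gives $e\cdot z_{n-1}=0$ in $B/\theta B$. Therefore
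\[
e\cdot z=(0,ez_0,\dots,ez_{n-2}),
\]
which proves the second formula.

The first is proved in the same way. Indeed, if $z\in I^{n-1}$ satisfies $\fm z\subseteq\bx I^{n-1}$ and $e\in I$, then $ez\in\bx I^{n-1}\subseteq\bx I^j$ for all $j\le n-1$. Thus $(eT)(zT^{n-1})\in\bx D$.
\end{proof}

For $n=2$, the independence of the type of $D$ from $f$ goes back to \cite{BDS,BDS2}.

\section{Gorenstein property}

If $R$ is Cohen-Macaulay with canonical module $\omega$, we write $N^\vee=\Hom_R(N,\omega)$. We use the following facts from \cite[Section 3.3]{BH}. If $N$ is maximal Cohen-Macaulay, then so is $N^\vee$. Moreover, for every system of parameters $\mathbf y$, the module $N^\vee/\mathbf yN^\vee$ is the Matlis dual of $N/\mathbf yN$.

The first lemma is close to Puthenpurakal's results on dual filtrations. For $N=R$ it follows from the first step of the proof and \cite[Introduction, Application IV]{P}. We need it for modules, and give a direct argument.

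\begin{lemma}\label{dual}
Let $R$ be Cohen-Macaulay with a canonical module. If $G(N)$ is level, then $G(N^\vee)$ is level and $s(N^\vee)=s(N)$.
\end{lemma}

\begin{proof}
First let $L$ be a module of finite length such that $\soc G(L)$ lies in a single degree $\sigma$, and let $L'$ be its Matlis dual. If $z\in L$ has order $p$, then $G_{\sigma-p}z^*\ne0$, and so $\fm^{\sigma-p}z\ne0$. Together with $\fm^{\sigma+1}L=0$, this shows that $(0:_L\fm^i)=\fm^{\sigma+1-i}L$ for all $i\geq0$. By Matlis duality, $\fm^iL'$ is the orthogonal of $\fm^{\sigma+1-i}L$. Hence evaluation induces perfect pairings $G(L')_i\times G(L)_{\sigma-i}\to k$, compatible with the action of $G$. That is,
\begin{equation}\label{artin}
G(L')\cong\Hom_k(G(L),k)(-\sigma).
\end{equation}

Now let $P=k[\theta]$ and $P_q=P/(\theta^{[q]})$. The $P$-module $G(N)$ is free. By \eqref{VV}, the module $G(N/\bx^{[q]}N)$ is free over $P_q$. Its submodule annihilated by $\theta$ consists of the multiples of $(\theta_1\cdots\theta_d)^{q-1}$, and is a shifted copy of $G(N)/\theta G(N)$. So the socle of $G(N/\bx^{[q]}N)$ lies in a single degree, and \eqref{artin} applies to $L=N/\bx^{[q]}N$. Since $P_q$ is Gorenstein, we conclude that $G(N^\vee/\bx^{[q]}N^\vee)$ is free over $P_q$ for every $q$.

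Let $F\to G(N^\vee)$ be a minimal graded free cover over $P$, and take $q$ larger than the degrees of the basis elements of $F$. The surjection $G(N^\vee)\to G(N^\vee/\bx^{[q]}N^\vee)$ is bijective in degrees less than $q$. Therefore
\[
F/\theta^{[q]}F\longrightarrow G(N^\vee/\bx^{[q]}N^\vee)
\]
is a minimal free cover of a free $P_q$-module, hence an isomorphism. It follows that $F\to G(N^\vee)$ is injective in degrees less than $q$. As $q$ is arbitrarily large, $G(N^\vee)$ is free over $P$, that is, maximal Cohen-Macaulay.

Finally, \eqref{VV} and \eqref{artin} with $q=1$ give
\[
G(N^\vee)/\theta G(N^\vee)\cong\Hom_k(G(N)/\theta G(N),k)(-s(N)).
\]
The socle of this module lies in degree $s(N)$, because $G(N)$ is generated in degree $0$.
\end{proof}

Next we determine when the local ring $D$ is Gorenstein.

\begin{proposition}\label{local}
The ring $D$ is Gorenstein if and only if the following conditions hold:
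\begin{enumerate}
\item[(a)] $R,I,\dots,I^{n-1}$ are maximal Cohen-Macaulay $R$-modules;
\item[(b)] $I^{n-1}$ is a canonical module of $R$;
\item[(c)] $I^{n-1}:_RI^j=I^{n-1-j}$ for $0\le j\le n-1$.
\end{enumerate}
In this case $I^{n-1-j}\cong(I^j)^\vee$ for $0\le j\le n-1$.
\end{proposition}

\begin{proof}
By Proposition \ref{CM} we may assume (a). Consider the multiplication maps
\[
\psi_j\colon I^j\to\Hom_R(I^{n-1-j},I^{n-1}),\qquad\varphi_j\colon L_j\to\Hom_R(L_{n-1-j},L_{n-1}).
\]
If (b) holds, then $I^{n-1}$ is faithful, so it contains a non-zero-divisor. Writing $Q$ for the total ring of fractions, we get
\[
\Hom_R(I^j,I^{n-1})=I^{n-1}:_QI^j\subseteq I^{n-1}:_QI^{n-1}=R.
\]
So, given (b), condition (c) says that all the $\psi_j$ are bijective. Moreover, given (b), the map $\varphi_j$ is the reduction of $\psi_j$ modulo $\bx$, and the target of $\psi_j$ is maximal Cohen-Macaulay. Hence $\psi_j$ is bijective if and only if $\varphi_j$ is \cite[Lemma 3.3.2 and Proposition 3.3.3]{BH}.

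We claim that $W_0=\dots=W_{n-2}=0$ if and only if all the $\varphi_j$ are injective. One direction follows from $W_j\subseteq\ker\varphi_j$ for $j\le n-2$. Conversely, if $\ker\varphi_j\ne0$, choose $z\ne0$ in its socle. Let $i\le n-1-j$ be maximal with $I^iz\ne0$ in $L_{j+i}$. Then $j+i\le n-2$ and $I^iz\subseteq W_{j+i}$, which proves the claim.

By Proposition \ref{socle}, $D$ is therefore Gorenstein if and only if $\soc L_{n-1}$ is simple and all the $\varphi_j$ are injective. These conditions follow from (b) and (c). Conversely, assume them. Since $\varphi_0$ is injective, $L_{n-1}$ is a faithful $R/\bx R$-module with simple socle. It is thus the injective hull of $k$ over $R/\bx R$, and (b) follows. Now $\varphi_j$ gives $\ell(L_j)\le\ell(L_{n-1-j})$ for every $j$. By symmetry these are equalities, so every $\varphi_j$ is bijective and (c) holds.
\end{proof}

We can now prove the main result.

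\begin{theorem}\label{Gorenstein}
Let $(R,\fm)$ be a Noetherian local ring, $f\in R[T]$ a monic polynomial of degree $n\ge2$, and $I$ a proper ideal with $I^{n-1}\ne0$. The following statements are equivalent:
\begin{enumerate}
\item the tangent cone $B$ of $D=R(I)_f$ is Gorenstein;
\item $D$ is Gorenstein and $\gr_\fm(I^j)$ is level for $0\le j\le n-1$;
\item conditions {\rm(a), (b), (c)} of Proposition \ref{local} hold and $\gr_\fm(I^j)$ is level for $0\le j\le(n-1)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By Proposition \ref{CM}, all the $G(I^j)$ are maximal Cohen-Macaulay, and so $D$ is Cohen-Macaulay. By \eqref{VV}, $B/\theta B$ is the associated graded ring of $D/\bx D$. Initial forms of socle elements are socle elements, so $D$ is Gorenstein.

By Proposition \ref{socle}, $Z_j=0$ for $j\le n-2$, and $\soc N_{n-1}$ is one-dimensional, say in degree $s$. Let $z\in\soc N_j$ be nonzero and homogeneous of degree $p$. If $j\le n-2$, there is $e\in I/\fm I$ with $ez\ne0$, and $ez$ is an element of degree $p$ of $\soc N_{j+1}$. Repeating this step we reach $\soc N_{n-1}$, so $p=s$. Hence $G(I^j)$ is level.

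\smallskip
(2)$\Rightarrow$(3). This follows from Proposition \ref{local}.

\smallskip
(3)$\Rightarrow$(1). By Proposition \ref{local}, $D$ is Gorenstein and $I^{n-1-j}\cong(I^j)^\vee$. By Lemma \ref{dual}, $G(I^j)$ is level for all $j\le n-1$, and $s(I^{n-1})=s(R)$. In particular, $B$ is Cohen-Macaulay.

The integer $s(I^j)$ is the top degree of $N_j$. The multiplication $(I/\fm I)\otimes_kN_j\to N_{j+1}$ is surjective and preserves degrees. Thus
\[
s(R)\ge s(I)\ge\dots\ge s(I^{n-1})=s(R),
\]
and all these numbers are equal to the same integer $s$. Since $N_j=G(L_j)$ by \eqref{VV}, we have $\fm^{s+1}L_j=0$ and
\[
\soc N_j=(N_j)_s=\fm^sL_j\subseteq\soc L_j.
\]
Under these identifications, multiplication by $e\in I$ from $(N_j)_s$ to $(N_{j+1})_s$ is the restriction of the multiplication $L_j\to L_{j+1}$. Therefore $Z_j\subseteq W_j$ for all $j$. By Proposition \ref{socle}, the type of $B$ is at most that of $D$, which is $1$.
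\end{proof}

For $n=2$, conditions (a), (b), (c) just say that $R$ is Cohen-Macaulay and $I$ is a canonical ideal.

\begin{corollary}\label{quadratic}
Let $I$ be a nonzero proper ideal of a Noetherian local ring $R$ and let $u,v\in R$. The tangent cone of $R(I)_{T^2+vT+u}$ is Gorenstein if and only if $\gr_\fm(R)$ is level and $I$ is a canonical ideal of $R$. In particular, this applies to $R\ltimes I$ and to $R\Join I$.
\end{corollary}

Let us translate the theorem for monomial curves. Let $F$ be either $S$ or an ideal of $S$, and let $J$ be the corresponding monomial ideal of $k[\![S]\!]$. Set $\Ap_m(F)=\{a\in F\mid a-m\notin F\}$. For $a\in F$ let $\ord_F(a)=\max\{l\mid a\in lM+F\}$; on proper ideals this is one less than the order used in \cite{DJS}. By \cite[Proposition 2.6 and Corollary 2.7]{DJS}, $G(J)$ is Cohen-Macaulay if and only if
\begin{equation}\label{ord}
\ord_F(a+m)=\ord_F(a)+1\quad\text{for all }a\in F.
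\end{equation}
Order $\Ap_m(F)$ by setting $a\le_Ma+\delta$ when $\delta\in S$ and $\ord_F(a+\delta)=\ord_F(a)+\ord_S(\delta)$. Extending the terminology of Bryant \cite{B}, we call $F$ \emph{$M$-pure} if all the maximal elements of $\Ap_m(F)$ have the same order.

If \eqref{ord} holds, then $G(J)/(t^m)^*G(J)$ has a monomial basis indexed by $\Ap_m(F)$, and its socle is spanned by the maximal elements. So $G(J)$ is level if and only if $F$ is $M$-pure and satisfies \eqref{ord}. Writing $F_1-F_2=\{a\in\mathbb Z\mid a+F_2\subseteq F_1\}$, we obtain the following result, whose case $n=2$ is \cite[Theorem 3.6]{DJS}.

\begin{corollary}\label{numerical}
The tangent cone of $k[\![U_n(E,b)]\!]$ is Gorenstein if and only if the following conditions hold:
\begin{enumerate}
\item $(n-1)E$ is a canonical ideal of $S$, and $(n-1)E-jE=(n-1-j)E$ for $0<j<n-1$;
\item $jE$ is $M$-pure and satisfies \eqref{ord} for $0\le j\le(n-1)/2$.
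\end{enumerate}
Condition {\rm(1)} alone is equivalent to the symmetry of $U_n(E,b)$.
\end{corollary}

In the examples, $\phi$ is the Frobenius number of $S$ and $K=\{a\mid\phi-a\notin S\}$ is the standard canonical ideal. Recall that $K-F=\{a\mid\phi-a\notin F\}$ for every relative ideal $F$.

\begin{examples}\label{cubic}
{\bf 1.} Let $S=\langle4,5,6,7\rangle$, $E=\{4,5\}+S$ and $n=3$. For $F=E-4=\{0,1,4,\to\}$ we have $2F=\{0,1,2,4,\to\}=K$ and $K-F=F$. The order of $a$, in $S$ as well as in $F$, is $\lfloor a/4\rfloor$, so \eqref{ord} holds for both. The maximal elements of $\Ap_4(S)$ are $5,6,7$, and those of $\Ap_4(F)=\{0,1,6,7\}$ are $6,7$. All of them have order $1$. Hence $U_3(E,4)=\langle12,15,16,18,19,21\rangle$ has a Gorenstein tangent cone, although $S$ is not symmetric and $E$ is not canonical.

{\bf 2.} For $n=3$ the condition on $G(I)$ cannot be dropped. Let
\[
S=\langle7,20,22,23,24,25,26\rangle=\{0,7,14,20,\to\},\qquad E=\{20,21,23,33\}+S.
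\]
As $S$ has maximal embedding dimension, $G$ is level. We have $\phi=19$ and
\[
F=E-20=\{0,1,3,7,8,10,13,14,15,17,20,\to\}.
\]
One reads off $K-F=F$, so $2F\subseteq K$. The generators $0,1,2,3,4,6$ of $K$ lie in $2F$, so $2F=K$. Thus
\[
U_3(E,7)=\langle21,60,66,67,69,70,72,75,76,78,106\rangle
\]
is symmetric. On the other hand, $\Ap_7(F)=\{0,1,3,13,23,25,26\}$. The element $13$ has order $0$ and is maximal, whereas $23=3+20$ has positive order. So $E$ is not $M$-pure, and the tangent cone is not Gorenstein.
\end{examples}

\subsection{Complete intersections}
The next result extends \cite[Proposition 3.12(2)]{DJS}.

\begin{theorem}\label{CI}
The ring $B$ is a complete intersection if and only if $G$ is a complete intersection and $I$ is generated by a non-zero-divisor.
\end{theorem}

\begin{proof}
Suppose that $I=(e)$ with $e$ a non-zero-divisor. By Proposition \ref{structure}, $B$ is a free $G$-module with basis $1,y,\dots,y^{n-1}$, where $y=(eT)^*$. So $B$ is a quotient of $G[Y]$ by a monic polynomial, and it is a complete intersection if $G$ is.

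Conversely, let $B$ be a complete intersection. By Proposition \ref{structure} and Remark \ref{reduction} we may assume that $f(0)=0$. Then $T\mapsto0$ induces a retraction $B\to G$ which kills $I/\fm I$. Write $G=k[X]/\mathfrak b$ and $B=k[X,Y]/\mathfrak a$, where the variables $X$ and $Y$ correspond to bases of $\fm/\fm^2$ and $I/\fm I$. We have $\mathfrak b\subseteq\mathfrak a$, and $Y\mapsto0$ maps $\mathfrak a$ into $\mathfrak b$. Hence $\mathfrak b/(X)\mathfrak b\to\mathfrak a/(X,Y)\mathfrak a$ is injective. Minimal homogeneous generators of $\mathfrak b$ are thus part of a minimal generating set of $\mathfrak a$, so they form a regular sequence. Therefore $G$ is a complete intersection.

In particular, $R$ is Gorenstein. By Theorem \ref{Gorenstein}, $I^{n-1}$ is a canonical module, so $I^{n-1}\cong R$. Then $I$ is an invertible ideal of a local ring, and it is generated by a non-zero-divisor.
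\end{proof}

\section{Homogeneous type}

For a local ring $A$, let $K^A$ be the Koszul complex on a minimal generating set of its maximal ideal. For an $A$-module $N$ put $H_p(N)=H_p(K^A\otimes_AN)$ and $\beta_p(N)=\dim_kH_p(N)$. These are the Betti numbers of $N$ over a minimal regular presentation of $A$, after completion. We use the same notation over standard graded algebras. The Betti numbers of $R$ and $I$ are taken with $K^R$, those of $G$ and $G(I)$ with $K^G$, and those of $D$ and $B$ with $K^D$ and $K^B$. Recall that $\beta_p(A)$ is unchanged modulo a regular sequence that is part of a minimal generating set of the maximal ideal.

Filter $C=K^R\otimes N$ by $F^qC_p=\fm^{q-p}C_p$, so that $\gr C=K^G\otimes G(N)$. The induced filtration on the finite length module $H_p(C)$ is separated, and its associated graded module is a subquotient of $H_p(\gr C)$. Hence
\begin{equation}\label{ineq}
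\dim_kH_p(C)\le\dim_kH_p(\gr C),
\end{equation}
and the same holds for any direct summand of $C$ as a filtered complex. Following \cite{HRV}, $N$ is of \emph{homogeneous type} if $\beta_p(N)=\beta_p(G(N))$ for all $p$. We apply this definition also to $D$, and to semigroups and their ideals through the associated rings and monomial ideals.

\begin{proposition}\label{independent}
The Betti numbers of $D$ and of $B$ depend on $f$ only through $\bar f$. Hence so does the property that $D$ is of homogeneous type.
\end{proposition}

\begin{proof}
For $B$ this follows from Proposition \ref{structure}. For $D$, take indeterminates $X_0,\dots,X_{n-1}$ and set
\[
R'=R[X_0,\dots,X_{n-1}]_{(\fm,X_0,\dots,X_{n-1})},\qquad f'=f+\sum_jX_jT^j,\qquad D'=R'(IR')_{f'}.
\]
As an $R'$-module, $D'=\bigoplus_{j<n}I^j\otimes_RR'$. So, for any $h_0,\dots,h_{n-1}\in\fm$, the elements $X_j-h_j$ form a $D'$-regular sequence. By Proposition \ref{structure} they are part of a minimal generating set of the maximal ideal of $D'$. The quotient by this sequence is $R(I)_g$ with $g=f+\sum_jh_jT^j$. Thus $\beta_p(R(I)_g)=\beta_p(D')$ for every choice of the $h_j$.
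\end{proof}

Let $a_1,\dots,a_\nu$ and $e_1,\dots,e_r$ be minimal generators of $\fm$ and $I$. Then $a_1,\dots,a_\nu,e_1T,\dots,e_rT$ minimally generate $\fn$. So $K^D$ is obtained from $K^R\otimes_RD$ by adjoining exterior variables $Y_1,\dots,Y_r$ with $\partial Y_i=e_iT$.

\begin{proposition}\label{necessary}
If $D$ is of homogeneous type, then so are $R$ and $I^{n-1}$.
\end{proposition}

\begin{proof}
By Proposition \ref{independent} and Remark \ref{reduction} we may assume that $f=Tg(T)$. By \eqref{ineq}, it suffices to show that $K^R$ and $K^R\otimes I^{n-1}$ are, up to shifts, direct summands of $K^D$ as filtered complexes. For $K^R$, the inclusion into $K^D$ is split by $T\mapsto0$, $Y_i\mapsto0$.

For the second complex, consider
\[
K^R\otimes I^{n-1}\longrightarrow K^D,\qquad c\longmapsto c\,g(T)\,Y_1\cdots Y_r.
\]
This is a chain map, because $e_iT\cdot g(T)=0$. Taking the coefficient of $T^{n-1}Y_1\cdots Y_r$ is a chain map in the opposite direction, and it is a left inverse since $g$ is monic of degree $n-1$. By the formula for $\fn^q$, the two maps respect the filtrations after a shift by $n-1+r$.
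\end{proof}

From now on $n=2$. By Proposition \ref{independent} and Remark \ref{reduction}, the study of any quadratic $f$ reduces to the case $f=T(T+v)$. If $\bar f=T^2$, we can take $v=0$ without changing $R$. For $f=T(T+v)$ there are exact sequences of $D$-modules and of $B$-modules
\[
0\to IT\to D\to R\to0,\qquad0\to G(I)(-1)\to B\to G\to0.
\]
Let $\rho_p$ and $\rho_p^*$ be the ranks of the connecting maps
\[
H_p(K^D\otimes R)\to H_{p-1}(K^D\otimes IT),\qquad H_p(K^B\otimes G)\to H_{p-1}(K^B\otimes G(I)).
\]

When $v=0$ these ranks have a simple description. Put $V=I/\fm I=H_0(I)$. The action of the algebra $H(R)$ on $H(I)$ defines linear maps
\begin{gather*}
\mu_{i,w}\colon H_i(R)\otimes_k{\textstyle\bigwedge^w}V\longrightarrow H_i(I)\otimes_k{\textstyle\bigwedge^{w-1}}V,\\
h\otimes v_1\wedge\dots\wedge v_w\longmapsto\sum_{l=1}^w(-1)^{l-1}\,hv_l\otimes v_1\wedge\dots\wedge\widehat{v_l}\wedge\dots\wedge v_w.
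\end{gather*}
Define $\mu^*_{i,w}$ in the same way from $G$ and $G(I)$.

\begin{theorem}\label{homtype}
Let $f=T(T+v)$ and $r=\dim_kI/\fm I$.
\begin{enumerate}
\item For all $p$,
\[
\beta_p(D)=\sum_i\binom r{p-i}\bigl(\beta_i(R)+\beta_i(I)\bigr)-\rho_p-\rho_{p+1},
\]
and the same formula holds for $B$, with $G$, $G(I)$ and $\rho^*$.
\item $D$ is of homogeneous type if and only if $R$ and $I$ are of homogeneous type and $\rho_p=\rho_p^*$ for all $p$.
\item If $v=0$, then $\rho_p=\sum_{i+w=p}\rank\mu_{i,w}$ and $\rho^*_p=\sum_{i+w=p}\rank\mu^*_{i,w}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The element $e_iT$ acts as $0$ on $R$ and as $-ve_i$ on $IT\cong I$. Since $-ve_i\in(a_1,\dots,a_\nu)$, a change of the variables $Y_i$ identifies $K^D\otimes IT$ with the Koszul complex of $I$ on $a_1,\dots,a_\nu,0,\dots,0$. Therefore
\[
H(K^D\otimes R)\cong H(R)\otimes_k{\textstyle\bigwedge}V,\qquad H(K^D\otimes IT)\cong H(I)\otimes_k{\textstyle\bigwedge}V,
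\]
and the formula follows from the long exact homology sequence. The same proof works for $B$, since by \eqref{top} the element $(e_iT)^*$ acts on $G(I)$ as $-\bar v\bar e_i\in G_1$.

(2) The conditions are sufficient by (1). Conversely, if $D$ is of homogeneous type, then so are $R$ and $I$ by Proposition \ref{necessary}. Now (1) gives $\rho_p+\rho_{p+1}=\rho_p^*+\rho_{p+1}^*$ for all $p$. As $\rho_0=\rho_0^*=0$, we conclude by induction.

(3) If $v=0$, no change of variables is needed in (1). For a cycle $z\in K^R_i$, the boundary of $zY_{j_1}\cdots Y_{j_w}$ in $K^D$ is
\[
(-1)^i\sum_l(-1)^{l-1}ze_{j_l}T\,Y_{j_1}\cdots\widehat{Y_{j_l}}\cdots Y_{j_w}.
\]
So the connecting map is $\bigoplus_{i+w=p}(-1)^i\mu_{i,w}$. The graded case is identical.
\end{proof}

Since $\bar f=T^2$ for a numerical duplication, we obtain the following characterization.

\begin{corollary}\label{duplication}
The Betti numbers of $k[\![\du]\!]$ are those of $k[\![S]\!]\ltimes I$; in particular they do not depend on $b$. The semigroup $\du$ is of homogeneous type if and only if $S$ and $E$ are of homogeneous type and
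\[
\sum_{i+w=p}\rank\mu_{i,w}=\sum_{i+w=p}\rank\mu^*_{i,w}\quad\text{for all }p.
\]
If this holds for one odd $b\in S$, it holds for all of them.
\end{corollary}

Recall from \cite{JZ} that $S$ is \emph{homogeneous} if all the factorizations of each element of $\Ap_m(S)$ have the same length. Similarly, $E$ is \emph{homogeneous} if, for each $a\in\Ap_m(E)$, all the expressions of $a$ as a minimal generator of $E$ plus a sum of minimal generators of $S$ have the same length \cite[Definition 4.1]{DJS}. By \cite[Theorem 4.4]{DJS}, $\du$ is homogeneous exactly when $S$ and $E$ are homogeneous and $2E+b$ does not meet $\Ap_m(S)$. For homogeneous type the last condition is not needed.

\begin{corollary}
Assume that $S$ and $E$ are homogeneous, or that $S$ has two generators and $E$ is arbitrary. Then, for every odd $b\in S$, the semigroup $\du$ is of homogeneous type if and only if its tangent cone is Cohen-Macaulay.
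\end{corollary}

\begin{proof}
Necessity holds because Koszul homology detects depth. For the converse, we may replace $D$ by $R\ltimes I$ by Proposition \ref{independent}. Let $x=t^m$, $A=R/xR$ and $L=I/xI$.

In both cases $A$ is standard graded and $L$ is a graded $A$-module generated in degree $0$. In the first case we grade the monomial bases by the length of factorizations. In the second, $A\cong k[y]/(y^m)$ and $L$ is a direct sum of cyclic modules. Therefore $D/xD=A\ltimes L$ is isomorphic to its associated graded ring, which is $B/x^*B$ by \eqref{VV}. Since $x$ and $x^*$ are non-zero-divisors of order one, $D$ and $B$ have the same Betti numbers.
\end{proof}

One might hope that $\du$ is of homogeneous type whenever $S$ and $E$ are. This is false as soon as $S$ has three generators, so the rank condition in Corollary \ref{duplication} is essential.

\begin{example}
Let $S=\langle5,7,13\rangle$ and $E=\{13,14\}+S$. Put $x=t^5$, $y=t^7$, $z=t^{13}$, and let $w_1=t^{13}$, $w_2=t^{14}$ be the generators of $I$. The following relations hold in $R$ and in $I$:
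\begin{gather*}
yz=x^4,\qquad z^2=xy^3,\qquad y^4=x^3z,\\
zw_1=xyw_2,\qquad y^3w_1=x^4w_2,\qquad zw_2=y^2w_1,\qquad y^2w_2=x^3w_1.
\end{gather*}
Taking initial forms, we see that $G/x^*G$ and $G(I)/x^*G(I)$ are quotients of
\[
k[y,z]/(yz,z^2,y^4)\qquad\text{and}\qquad\frac{k[y,z]}{(z,y^3)}\,w_1\oplus\frac{k[y,z]}{(z,y^2)}\,w_2,
\]
respectively. Both have length $5$, which is the multiplicity of $G$ and of $G(I)$. So they are equal to these quotients, and $G$ and $G(I)$ are Cohen-Macaulay. By length, the relations above also present $R/xR$ and $I/xI$ when we set $x=0$.

In particular $R/xR\cong G/x^*G$, so $S$ is of homogeneous type. Both $I/xI$ and $G(I)/x^*G(I)$ have two generators and socle spanned by $y^2w_1$ and $yw_2$. As they are modules of finite length in two variables, both have Betti numbers $2,4,2$. So $E$ is of homogeneous type too.

Now $(R\ltimes I)/(x)$ is the quotient of $k[\![y,z,w_1,w_2]\!]$ by
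\[
(yz,\ z^2,\ y^4,\ w_1^2,\ w_1w_2,\ w_2^2,\ zw_1,\ y^2w_2,\ zw_2-y^2w_1,\ y^3w_1).
\]
The last generator is redundant, because $y^3w_1=w_2\cdot yz-y(zw_2-y^2w_1)$. On the other hand, $B/x^*B$ is defined by the ten monomials obtained from this list by replacing $zw_2-y^2w_1$ with $zw_2$, and none of them divides another. Hence $\beta_1(D)\le9<10=\beta_1(B)$. Thus $\du$ is not of homogeneous type for any $b$. For $b=5$ this semigroup is $\langle10,14,26,31,33\rangle$.
\end{example}

By Sections 2 and 3, the depth and the type of $B$ are the same for all $f$ of a given degree. Our last example shows that this fails for Betti numbers, so the dependence on $\bar f$ in Proposition \ref{independent} is real.

\begin{example}
Let $\zeta=z_1z_2z_3$, and let $R$ be the localization at the irrelevant ideal of
\[
k[x_1,x_2,x_3,z_1,z_2,z_3]/(\zeta,\ x_1z_2z_3,\ x_2z_1z_3,\ x_3z_1z_2).
\]
Let $I=(x_1,x_2,x_3)$. We claim that $\beta_4(R\Join I)<\beta_4(R\ltimes I)$. Both rings are localizations of standard graded algebras, so the same inequality then holds for their tangent cones.

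We use the $\mathbb Z^6$-grading in which $T$ has degree zero, and we let $\alpha$ be the degree of $x_1x_2x_3\zeta$. Filter the Koszul complex of $R\Join I$ by the total degree in $T,Y_1,Y_2,Y_3$. The associated graded complex is the Koszul complex of $R\ltimes I$. So $\dim_kH_4(R\Join I)\le\dim_kH_4(R\ltimes I)$ holds in each multidegree, and it suffices to prove strict inequality in degree $\alpha$.

Let $h\in H_1(R)$ be the nonzero class of the defining equation $\zeta$. For each $i$, it is represented by $\zeta/z_i$ times the Koszul variable of $z_i$. Since $x_i\zeta/z_i=0$ in $R$, we get $hx_i=0$ in $H_1(I)$. Therefore $h\otimes x_1\wedge x_2\wedge x_3\in\ker\mu_{1,3}$, and $H_4(R\ltimes I)_\alpha\ne0$.

The defining ideal of $R$ has linear quotients, with successive colon ideals $(z_1),(z_2),(z_3)$. So $H_2(R)$ lives in the degrees of the monomials $x_i\zeta$, and $H_p(R)=0$ for $p\ge3$. Let $\Delta$ be the simplicial complex of $R$. For $X\subseteq\{x_1,x_2,x_3\}$ let $\Delta_X$ be its restriction to $X\cup\{z_1,z_2,z_3\}$. By Hochster's formula \cite[Theorem 5.5.1]{BH}, $\Delta_X$ is acyclic over $k$ if $|X|\ge2$. If $|X|=1$, then $\Delta_X$ is obtained from the circle $\Delta_\emptyset$ by coning off a path, so it deformation retracts onto $\Delta_\emptyset$.

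Finally, $R\Join I=R\times_{R/I}R$ is the localized Stanley--Reisner ring of two copies of $\Delta$ glued along $\Delta_\emptyset$. By Hochster's formula, its Koszul homology in degree $\alpha$ is computed by the eight complexes $\Delta_X\cup_{\Delta_\emptyset}\Delta_{X'}$, where $X'$ is the complement of $X$. One of the sets $X,X'$ has at least two elements and the other has at most one. So each of these complexes is acyclic, and $H_4(R\Join I)_\alpha=0$.
\end{example}

For $n\ge3$, Propositions \ref{independent} and \ref{necessary} apply, but we do not have a full characterization of homogeneous type.

\end{document}
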